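\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{A conjecture of Verstra\"ete on sets without square products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_k(N)$ be the largest size of a subset of $\{1,\dots,N\}$ in which no $k$ distinct elements multiply to a square. We prove that $F_k(N)/N$ converges for every odd $k\ge5$. This answers a question left open by Tao and completes the case of squares in Verstra\"ete's conjecture on product representations. We also show that the limit is the same if the $k$ elements need not be distinct, and that the number of such subsets is $2^{(1+o(1))F_k(N)}$.
\end{abstract}

Write $[X]$ for the set of integers in $[1,X]$. Call a set of positive integers \emph{admissible} if no $k$ distinct elements of it multiply to a square, and let $F_k(N)$ be the largest size of an admissible subset of $[N]$. Erd\H os, S\'ark\"ozy and S\'os [6] found the asymptotics of $F_k(N)$ for $k=3$ and for all even $k$. Verstra\"ete [12] conjectured that for every $k$, and with the squares replaced by the values of any integer polynomial, the extremal size is asymptotic to a positive constant times $N$ or $\pi(N)$. This fails for cubes when $k=6$ [7], and Chae, Yip and Yoo [5] have decided it for $d$-th powers whenever $d\mid k$.

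For squares, the remaining cases are the odd $k\ge5$, where it is known that
$$0.8284\ldots\le\liminf_{N\to\infty}\frac{F_k(N)}{N}\le\limsup_{N\to\infty}\frac{F_k(N)}{N}<1.$$
The lower bound comes from the integers with exactly one prime factor above $N^{1/(1+\sqrt e)}$. Granville and Soundararajan [8] showed that this example is asymptotically optimal when all odd $k$ are forbidden at once. The upper bound is Tao's solution [11] of a problem of Erd\H os. Tao left open whether the lower and upper limits agree, and [5] records this as still unknown. We show that they do.

Call a set \emph{strongly admissible} if no $k$ elements of it, distinct or not, multiply to a square. Let $f_k(N)$ be the largest size of a strongly admissible subset of $[N]$, and let $a_k(N)$ be the number of admissible subsets of $[N]$.

\paragraph{Theorem:} For every odd $k\ge5$ there is a constant $\alpha_k$ such that
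$$\lim_{N\to\infty}\frac{F_k(N)}{N}=\lim_{N\to\infty}\frac{f_k(N)}{N}=\lim_{N\to\infty}\frac{\log_2a_k(N)}{N}=\alpha_k.$$

\paragraph{Proof:} Fix an odd $k\ge5$ and put $\beta=\liminf f_k(N)/N$. Implied constants depend at most on $k$.

A completely multiplicative map from $\mathbb N$ to $\mathbb N$ sends squares to squares, so the preimage of a strongly admissible set is strongly admissible. We use such maps to carry an example from one scale to all much larger scales. They control the size of the image only up to a random factor of bounded order, so the example must be dense over a long range of scales. An extremal subset of $[N]$ is only known to be dense near $N$, and the main work is to spread it over a long range without losing density. There are three parts.

\medskip
Part 1: Let $B$ be strongly admissible and put $b(T)=e^{-T}|B\cap[e^T]|$. For all $u\ge0$ and $K\ge1$,
$$\frac1K\int_u^{u+K}b(T)\,dT\le\beta+O(K^{-1/2}).$$

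Part 2: Let $\eps>0$ and $D\ge0$, and let $N$ be large in terms of $k,\eps,D$. Let $\Gamma$ be a graph on $[N]$ of maximum degree at most $D$. If $A\subseteq[N]$ has no $k$ distinct, pairwise non-adjacent elements whose product is a square, then $|A|\le(\beta+2\eps)N$.

\medskip
Part 3: $a_k(N)\le2^{(\beta+o(1))N}$.

\medskip
Part 2 with the empty graph already shows that $F_k(N)/N$ converges. Since $f_k(N)\le F_k(N)\le\log_2a_k(N)$, part 3 gives the whole theorem, with $\alpha_k=\beta$.

Several devices come from earlier work. The rounding to prime powers in part 1 is Arratia's [2]. In part 2 we split off a factor built from finitely many primes and enlarge the set of primes only after $N\to\infty$, as Angelo [1] did to count primitive sets. Producing square products from random factors on the edges of a complete graph is Tao's method [11].

\paragraph{Proof of part 1:}

Let $V_1\ge V_2\ge\cdots$ have the Poisson--Dirichlet distribution with parameter $1$, so that $\sum V_i=1$. We use three standard facts. The first is Billingsley's theorem [4], and for the others see [3].

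\begin{itemize}
\item[(a)] Let $n$ be uniform in $[N]$, with prime factors $P_1\ge P_2\ge\cdots$ listed with multiplicity and padded with ones. The finite-dimensional distributions of $(\log P_i/\log N)_i$ converge to those of $(V_i)_i$.
\item[(b)] $\E\sum_i\psi(V_i)=\int_0^1\psi(v)\,dv/v$ for every measurable $\psi\ge0$.
\item[(c)] The sum of the points of a Poisson process of intensity $dt/t$ on $(0,L]$ has a density, equal to $e^{-\gamma}/L$ on $(0,L)$, where $\gamma$ is Euler's constant. Given that the sum is $T\le L$, the points in decreasing order are distributed as $(TV_i)_i$.
\end{itemize}

Let $q_1<q_2<\cdots$ be the prime powers, put $\lambda(p^a)=1/(ap^a)$, and define
$$t_i=\exp\big(-\gamma+\lambda(q_1)+\dots+\lambda(q_i)\big)\qquad(i\ge0).$$
Let $h(t)=1$ for $0\le t\le t_0$ and $h(t)=q_i$ for $t_{i-1}<t\le t_i$. The prime number theorem with its classical error term gives $\sum_{q\le y}\lambda(q)=\log\log y+\gamma+O((\log y)^{-3})$. Hence $t_{i-1}$ and $t_i$ both equal $\log q_i+O((\log q_i)^{-2})$, and so $|\log h(t)-t|\ll\min(t,t^{-2})$.

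For $T>0$ put $M_T=\prod_ih(TV_i)$. Only factors with $i\le T/t_0$ can differ from $1$. By (b),
\begin{equation}\label{size}
\E|\log M_T-T|\le\int_0^\infty|\log h(t)-t|\,\frac{dt}t\ll1.
\end{equation}

We first compare $M_T$ with large integers. Let $\varphi_N$ be the completely multiplicative function with $\varphi_N(p)=h(T\log p/\log N)$. The set $\{n\in[N]:\varphi_N(n)\in B\}$ is strongly admissible. By (b), almost surely no $TV_i$ is a discontinuity of $h$, so by (a) the density of this set in $[N]$ tends to $\Prob(M_T\in B)$. Therefore
\begin{equation}\label{pull}
\Prob(M_T\in B)\le\beta\qquad\text{for every }T>0.
\end{equation}

Next we bound the law of $M_T$ on average over $T$. Fix $n$, take $L=t_I$ with $q_I\ge n$, and multiply the values of $h$ at the points of the process in (c). The result is $\prod_{i\le I}q_i^{\xi_i}$, where the $\xi_i$ are independent Poisson variables with means $\lambda(q_i)$. Every coefficient of $\exp(\sum_{a\ge1}X^a/a)$ is $1$, so this product equals $n$ with probability
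$$\frac1n\exp\Big(-\sum_{i\le I}\lambda(q_i)\Big)=\frac{e^{-\gamma}}{Ln}.$$
By (c), the same probability is at least $\frac{e^{-\gamma}}L\int_0^L\Prob(M_T=n)\,dT$. Letting $I\to\infty$ gives
\begin{equation}\label{harm}
\int_0^\infty\Prob(M_T=n)\,dT\le\frac1n.
\end{equation}

Let $J=(u,u+K]$. If $T\in J$ is at distance more than $\sqrt K$ from both endpoints, then $\Prob(\log M_T\notin J)\ll K^{-1/2}$ by \eqref{size}. So \eqref{pull} and \eqref{harm} give
$$(1-\beta)K\le\int_J\Prob(M_T\notin B)\,dT\le\sum_{n\notin B,\ \log n\in J}\frac1n+O(\sqrt K).$$
Since $\sum_{\log n\in J}1/n=K+O(1)$, it follows that
$$\sum_{n\in B,\ \log n\in J}\frac1n\le\beta K+O(\sqrt K).$$
By partial summation the left side is $\int_Jb(T)\,dT+b(u+K)-b(u)$. As $0\le b\le1$, part 1 follows.

\paragraph{Proof of part 2:}

We will write a nearly uniform element of $[N]$ as $nZ$, where $Z$ is a bounded random integer whose size ranges over many scales, and give $n$ a weight equal to the chance that $nZ\in A$. These weights satisfy a linear inequality on square products, which lets us round them to a strongly admissible set.

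Let $r=k-1$, and let $\eta>0$ be small in terms of $k$ and $\eps$. Put
$$R=\lceil1/\eta\rceil,\qquad K=R^2,\qquad Q=Rk^R,\qquad H=Q^2.$$
Let $s$ be the completely additive function with $s(p)=\lceil Q\log p\rceil$, and call $s(y)$ the \emph{length} of $y$. If $y$ has at most $k^R$ prime factors, counted with multiplicity, then
\begin{equation}\label{length}
y\le e^{s(y)/Q}\le e^\eta y.
\end{equation}
Let $\mathcal P_\ell$ be the set of primes of length $\ell$. By the prime number theorem, all large $\ell$ satisfy
\begin{equation}\label{primes}
|\mathcal P_\ell|\ge\frac{e^{\ell/Q}}{2\ell}\ge\frac{D+1}\eta.
\end{equation}
Distances between probability laws are measured in the $\ell^1$ norm.

\medskip
\noindent\textit{Step 1: the multipliers.} We define finitely supported random integers $Z_0,\dots,Z_R$, all of even length. They do not depend on $N$, $A$ or $\Gamma$. For a positive integer $x$, let $\Lambda_x$ be the set of integer vectors $(\ell_1,\dots,\ell_r)\in[x,3x]^r$ whose sum is even and lies within $x/k^2$ of $2rx$. For large $x$ we have $|\Lambda_x|\gg x^r$, and at most $(2x+1)^{r-1}$ of these vectors have any given sum.

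Set $Z_0=1$. Given the law of $Z_{j-1}$, fix $H$ distinct large powers of $4$ and make the following choices.
\begin{itemize}
\item Choose $x$ uniformly from these $H$ numbers.
\item Choose $(\ell_1,\dots,\ell_r)$ uniformly from $\Lambda_x$.
\item Choose $p_i\in\mathcal P_{\ell_i}$ uniformly and independently for $1\le i\le r$.
\item Independently of all this, take independent copies $Z^{(1)},\dots,Z^{(r)}$ of $Z_{j-1}$.
\end{itemize}
Put
$$Z_j=\prod_{i=1}^rp_iZ^{(i)}.$$
This integer has even length and has $r+r^2+\dots+r^j\le k^j$ prime factors.

Call a pair $(x,\sigma)$ \emph{central} if $|\sigma-t-2rx|\le x/k^2$ for all $0\le t\le r\max s(Z_{j-1})$. We take the powers of $4$ so large that, for each of them, \eqref{primes} holds for $\ell\ge x$, the primes with length in $[x,3x]$ have reciprocal sum at most $2$, and the following hold conditionally on $x$.
\begin{itemize}
\item[(i)] The pair $(x,s(Z_j))$ is central with probability at least $1-\eta$.
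\item[(ii)] For every integer $0\le t\le KQ$, the laws of $s(Z_j)$ and $s(Z_j)-2t$ are within $\eta$.
\end{itemize}
Property (i) can be arranged because each value of $\sum\ell_i$ has probability $O(1/x)$. Property (ii) can be arranged because subtracting $2t$ from $\ell_1$ moves only an $O(t/x)$ fraction of $\Lambda_x$ out of $\Lambda_x$.

We now check that these multipliers nearly preserve the uniform distribution. For a finitely supported random positive integer $Y$, let
$$W_Y(m)=\sum_{y\mid m}y\,\Prob(Y=y).$$
This is a periodic function of $m$ with mean value $1$. Let $\delta(Y)$ be the mean value of $|W_Y-1|$. If we draw $Y$ and then draw $n$ uniformly from $[X/Y]$, then $\Prob(nY=m)=(1+o(1))W_Y(m)/X$ uniformly for $m\in[X]$, as $X\to\infty$. So the distance between the law of $nY$ and the uniform law on $[X]$ tends to $\delta(Y)$. Applying this twice gives
\begin{equation}\label{sub}
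\delta(YY')\le\delta(Y)+\delta(Y')\qquad\text{for independent }Y,Y'.
\end{equation}

Let $Y_x$ denote $p_1\cdots p_r$ conditioned on $x$. Given $x$, each tuple $(p_1,\dots,p_r)$ has probability $O(1/(p_1\cdots p_r))$, by \eqref{primes} and the bound $|\Lambda_x|\gg x^r$. Hence $W_{Y_x}(m)\ll\omega_x(m)^r$, where $\omega_x(m)$ counts the primes dividing $m$ with length in $[x,3x]$. Over a period, $\omega_x$ is a sum of independent indicators with total mean at most $2$, so $W_{Y_x}$ has mean square $O(1)$.

The $H$ intervals $[x,3x]$ are disjoint, so the functions $W_{Y_x}$ have pairwise coprime periods and are independent. Their average is $W_{p_1\cdots p_r}$, which therefore has variance $O(1/H)$. Thus $\delta(p_1\cdots p_r)\ll1/Q$. Repeated use of \eqref{sub} now gives, for $1\le j\le R$,
$$\delta(Z_j)\ll k^R/Q\le\eta\qquad\text{and}\qquad\delta(Z_j/Z^{(1)})\ll\eta.$$
Together with \eqref{length}, this proves a third property.
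\begin{itemize}
\item[(iii)] Let $Y$ be $Z_j$ or $Z_j/Z^{(1)}$. Draw $Y$, and then draw $n$ uniformly from $[Xe^{-s(Y)/Q}]$. For all large $X$, the law of $nY$ is within $O(\eta)$ of the uniform law on $[X]$.
\end{itemize}

\medskip
\noindent\textit{Step 2: the weights.} From now on $N$ is large in terms of everything chosen so far. In \emph{experiment $j$} we draw $Z_j$, put $\sigma=s(Z_j)$, and draw $n$ uniformly from $[Ne^{-\sigma/Q}]$. Given $\sigma$, the integer $n$ is independent of all the choices that produced $Z_j$. For a fixed integer $n$ and a possible length $\sigma$, define
$$g_j(n,\sigma)=\Prob\big(nZ_j\in A\mid s(Z_j)=\sigma\big).$$

Let $\mathcal E_j$ be the expectation of $g_j(n,\sigma)^2$ in experiment $j$. These numbers lie in $[0,1]$, so some $j\in\{1,\dots,R\}$ satisfies $\mathcal E_{j-1}-\mathcal E_j\le1/R\le\eta$. This is the usual energy argument from regularity lemmas. Fix this $j$ and work in experiment $j$. By (iii),
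\begin{equation}\label{mean}
\E\,g_j(n,\sigma)=\Prob(nZ_j\in A)=\frac{|A|}N+O(\eta).
\end{equation}

Put $Y=Z_j/Z^{(1)}$ and
$$g'=g_{j-1}\big(nY,s(Z^{(1)})\big).$$
Then $g'$ is the conditional probability that $nZ_j\in A$ given $n$, $Y$ and $s(Z^{(1)})$. These data determine $\sigma$, so $\E(g'\mid n,\sigma)=g_j(n,\sigma)$.

Now condition on $Z^{(1)}$ and apply (iii) with $X=Ne^{-s(Z^{(1)})/Q}$. This shows that the law of $(nY,s(Z^{(1)}))$ is within $O(\eta)$ of the law of $(n,\sigma)$ in experiment $j-1$. Consequently
$$\E\big(g'-g_j(n,\sigma)\big)^2=\E(g')^2-\mathcal E_j\le\mathcal E_{j-1}-\mathcal E_j+O(\eta)\le O(\eta).$$

Call a possible value of the triple $(x,n,\sigma)$ \emph{good} if $(x,\sigma)$ is central, $n$ is not a square, and
\begin{equation}\label{good}
\E\big(\,|g'-g_j(n,\sigma)|\ \big|\ x,n,\sigma\big)\le\eta^{1/4}.
\end{equation}
The integer $n$ is a square with probability $o(1)$. So by (i), Cauchy--Schwarz and Markov's inequality, the triple is good with probability $1-O(\eta^{1/4})$.

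\medskip
\noindent\textit{Step 3: an inequality for the weights.} Let $(x,n_i,\sigma_i)$, $1\le i\le k$, be good triples with the same $x$. They need not be distinct. Put $d_i=g_j(n_i,\sigma_i)$. We claim that
\begin{equation}\label{key}
\text{if $n_1\cdots n_k$ is a square and every $d_i\ge\eps$, then $d_1+d_2\le1+\eps$.}
\end{equation}

For each edge $iv$ of the complete graph on $[k]$, take an independent copy $Z_{iv}=Z_{vi}$ of $Z_{j-1}$. The numbers $\tau_i=\sigma_i-\sum_{v\ne i}s(Z_{iv})$ are even, and by centrality they lie within $x/k^2$ of $2rx$. Consider the equations
\begin{equation}\label{system}
\sum_{v\ne i}\ell_{iv}=\tau_i\qquad(1\le i\le k)
\end{equation}
in integers $\ell_{iv}=\ell_{vi}\in[x,3x]$.

This system has $\gg x^{\binom k2-k}$ solutions. To see this, give each edge outside the cycle $12,23,\dots,k1$ any integer value within $x/k^2$ of $2x$. The amounts $\tau_i'$ left for the cycle lie within $(k-2)x/k^2$ of $4x$ and have an even sum. Since $k$ is odd, the remaining equations are solved by
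$$\ell_{i,i+1}=\tfrac12\big(\tau'_{i+1}-\tau'_{i+2}+\dots+\tau'_{i+k}\big),$$
with indices modulo $k$. These values are integers within $x/2$ of $2x$.

On the other hand, suppose the values on the $r$ edges at one vertex are prescribed. The other $k-1$ equations are linearly independent in the remaining variables. Indeed, the coefficients $c_i$ of a dependence would satisfy $c_i+c_v=0$ for all pairs, and hence vanish, because $k-1\ge3$. So there are $O(x^{\binom{k-1}2-(k-1)})$ ways to complete the solution. A uniformly random solution of \eqref{system} therefore takes any prescribed values at a given vertex with probability $O(x^{1-r})$.

Choose such a random solution, choose $p_{iv}=p_{vi}\in\mathcal P_{\ell_{iv}}$ uniformly and independently, and put
$$m_i=n_i\prod_{v\ne i}p_{iv}Z_{iv}.$$
Each edge contributes to two of the $m_i$, so $m_1\cdots m_k$ is a square. Let $I_i$ be the indicator of the event $m_i\in A$.

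Compare the data on the edges at $i$ with experiment $j$ conditioned on $(x,n_i,\sigma_i)$. Take possible values $z_1,\dots,z_r$ of $Z_{j-1}$ and an integer vector in $[x,3x]^r$ with sum $\sigma_i-\sum_as(z_a)$. By centrality this vector belongs to $\Lambda_x$. Since $\Prob(\sigma=\sigma_i\mid x)\le(2x+1)^{r-1}/|\Lambda_x|$, the conditioned experiment produces these values and this vector with probability at least
$$(2x+1)^{1-r}\prod_{a=1}^r\Prob(Z_{j-1}=z_a).$$
The edges at $i$ carry them with probability at most a constant times this quantity, and in both cases the primes are then chosen by the same rule. So, for any ordering of the edges at $i$,
\begin{itemize}
\item[(iv)] the law of $(p_{iv},Z_{iv})_{v\ne i}$ is at most $O(1)$ times the law of $(p_a,Z^{(a)})_{a\le r}$ in experiment $j$ conditioned on $(x,n_i,\sigma_i)$.
\end{itemize}

We deduce that any $k-1$ of the $I_i$ are nearly independent. Let $S$ be a proper subset of $[k]$ and pick $w\in[k]\setminus S$. Condition on all the primes $p_{iv}$, on all the lengths $s(Z_{iv})$, and on $Z_{iv}$ for every edge not containing $w$. The system \eqref{system} involves the $Z_{iv}$ only through their lengths. So the remaining variables $Z_{iw}$ are independent, each distributed as $Z_{j-1}$ conditioned on its length. For $i\in S$, the only one of them that occurs in $m_i$ is $Z_{iw}$. Hence
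$$\E\prod_{i\in S}I_i=\E\prod_{i\in S}g_i',\qquad\text{where }g_i'=g_{j-1}\big(m_i/Z_{iw},s(Z_{iw})\big).$$
By \eqref{good} and (iv), with the edge $iw$ listed first, $\E|g_i'-d_i|\ll\eta^{1/4}$. All the factors lie in $[0,1]$, so
$$\E\prod_{i\in S}I_i=\prod_{i\in S}d_i+O(\eta^{1/4}).$$
Applying this to three sets $S$ and using $I_1I_2\ge I_1+I_2-1$, we obtain
$$\Prob(m_1,\dots,m_k\in A)\ge(d_1+d_2-1)\,d_3\cdots d_k-O(\eta^{1/4}).$$

By the hypothesis on $A$, this event forces two of the $m_i$ to be equal or adjacent in $\Gamma$. Given $i\ne v$, pick a third vertex $w$ and condition on every choice except that of $p_{vw}\in\mathcal P_{\ell_{vw}}$. Then $m_i$ is fixed, while by \eqref{primes} the integer $m_v$ is uniform on at least $(D+1)/\eta$ values. So $m_i$ and $m_v$ are equal or adjacent with probability at most $\eta$. If \eqref{key} failed, we would get
$$\eps^{k-1}\le\binom k2\eta+O(\eta^{1/4}),$$
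which is false for small $\eta$. This proves \eqref{key}.

\medskip
\noindent\textit{Step 4: rounding.} Inequality \eqref{key} resembles the constraint on a fractional independent set in a graph, and such a set is an average of ones with values $0,\frac12,1$ (see [9]). We round in the same way, and use a random sign to realize the value $\frac12$.

Let $\chi$ be a completely multiplicative function whose values at the primes are independent uniform signs. Let $U$ be uniform in $[0,\frac12]$. Take $\chi$, $U$ and experiment $j$ to be independent, and put
$$\theta(n)=\tfrac12+\chi(n)U.$$
If $n$ is not a square, then $\theta(n)$ is uniform in $[0,1]$. Define a set, depending on $x$, $\chi$ and $U$, by
$$B=\{n:\text{ for some $\sigma$, the triple $(x,n,\sigma)$ is good and }g_j(n,\sigma)>\theta(n)+\eps\}.$$

This set is always strongly admissible. Suppose that $n_1,\dots,n_k\in B$ have a square product. Then $\prod\chi(n_i)=1$, and since $k$ is odd we may assume that $\chi(n_1)=1$. It follows that $\theta(n_1)+\theta(n_2)\ge1$. The weights witnessing $n_i\in B$ therefore satisfy $d_i>\eps$ and $d_1+d_2>1+2\eps$, contrary to \eqref{key}.

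Let $n$ again be the random integer of experiment $j$. Given a good triple $(x,n,\sigma)$, we have $n\in B$ with probability at least $g_j(n,\sigma)-\eps$. So \eqref{mean} gives
\begin{equation}\label{lower}
\Prob(n\in B)\ge\frac{|A|}N-\eps-O(\eta^{1/4}).
\end{equation}

For an upper bound, condition on $x$, $\chi$ and $U$. This fixes $B$ and its function $b$ from part 1. Put $T=\log N-\sigma/Q$. The conditional probability that $n\in B$ is $\E\,b(T)+o(1)$, where the expectation is over $\sigma$. Let $y\in[0,K]$ and $t=\lfloor Qy/2\rfloor$. The definition of $b$ gives $b(T+2t/Q)\le e^{2/Q}b(T+y)$, so by (ii),
$$\E\,b(T)\le\E\,b(T+2t/Q)+\eta\le\E\,b(T+y)+O(\eta).$$
Averaging over $y\in[0,K]$ and applying part 1, we find $\E\,b(T)\le\beta+O(\eta)$. Hence $\Prob(n\in B)\le\beta+O(\eta)$. With \eqref{lower} this gives
$$\frac{|A|}N\le\beta+\eps+O(\eta^{1/4})\le\beta+2\eps.$$

\paragraph{Proof of part 3:}

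A hypergraph is \emph{simple} if no two edges share more than one vertex. We use the container theorem of Saxton and Thomason [10] in the following form. Let $G$ be a simple $k$-uniform hypergraph on $m$ vertices, whose average degree $d$ is large in terms of $k$. Then there is a family of at most $2^{md^{-1/(2k-1)}}$ vertex sets, each spanning fewer than half of the edges of $G$, such that every independent set lies in one of them.

Fix $\eps>0$ and a large integer $D$, and let $N$ be large. Suppose that $C\subseteq[N]$ and $|C|>(\beta+3\eps)N$. Let $G$ be a maximal simple hypergraph on $C$ with maximum degree at most $D$ whose edges are $k$-element sets with a square product. Let $\Gamma$ join two integers when they lie in a common edge of $G$. Its maximum degree is at most $kD$.

By maximality, the vertices of degree less than $D$ in $G$ include no $k$ distinct elements that are pairwise non-adjacent in $\Gamma$ and have a square product. By part 2 there are at most $(\beta+2\eps)N$ such vertices. So at least $\eps N$ vertices have degree $D$. Thus $G$ has at least $\eps DN/k$ edges, and its average degree is at least $\eps D$.

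Admissible subsets of $C$ are independent in $G$. Each of them therefore lies in one of at most $2^{N(\eps D)^{-1/(2k-1)}}$ containers. The vertices of $C$ outside a container meet more than half of the edges, so there are at least $\eps N/(2k)$ of them.

Start with $C=[N]$, and repeat this inside every container that still has more than $(\beta+3\eps)N$ elements. The process ends after at most $2k/\eps$ rounds. Counting the subsets of the final containers gives
$$\frac{\log_2a_k(N)}N\le\beta+3\eps+\frac{2k}\eps(\eps D)^{-1/(2k-1)}.$$
Letting $N\to\infty$, then $D\to\infty$, and finally $\eps\to0$ proves part 3, and with it the theorem. \hfill$\square$

\bigskip

Part 1 used $\beta$ only through \eqref{pull}, so the proof also shows that
$$\alpha_k=\sup\{\Prob(M_T\in B):T>0,\ B\text{ strongly admissible}\}.$$
In particular, one gets arbitrarily close to the extremal density with sets in which the membership of $n$ depends only on the approximate values of $\log p/\log N$ for a bounded number of its largest prime factors $p$.

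The argument does not evaluate $\alpha_k$. Tao [11] suggests that it may equal the lower bound $0.8284\ldots$ for all odd $k\ge5$. By an observation of S\'andor recorded there, $\alpha_{k+2}\le\alpha_k$, so it would be enough to prove this for $\alpha_5$. The argument also does not cover higher powers, since steps 3 and 4 rely on each edge factor being shared by exactly two of the $k$ integers.

\paragraph{References}
\begin{itemize}
\item[{[1]}] R. Angelo, \textit{A Cameron and Erd\H os conjecture on counting primitive sets}, Integers 18 (2018), A25.
\item[{[2]}] R. Arratia, \textit{On the amount of dependence in the prime factorization of a uniform random integer}, Contemporary Combinatorics, Bolyai Soc. Math. Stud. 10 (2002), 29--91.
\item[{[3]}] R. Arratia, A. D. Barbour, S. Tavar\'e, \textit{The Poisson--Dirichlet distribution and the scale-invariant Poisson process}, Combin. Probab. Comput. 8 (1999), 407--416.
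\item[{[4]}] P. Billingsley, \textit{On the distribution of large prime divisors}, Period. Math. Hungar. 2 (1972), 283--289.
\item[{[5]}] J. Chae, C. H. Yip, S. Yoo, \textit{Product representations of perfect $d$-th powers}, arXiv:2612.24757.
\item[{[6]}] P. Erd\H os, A. S\'ark\"ozy, V. T. S\'os, \textit{On product representations of powers, I}, European J. Combin. 16 (1995), 567--588.
\item[{[7]}] Z. G. Fleiner, M. H. Juh\'asz, B. K\"ov\'er, P. P. Pach, C. S\'andor, \textit{Product representation of perfect cubes}, arXiv:2405.12088.
\item[{[8]}] A. Granville, K. Soundararajan, \textit{The spectrum of multiplicative functions}, Ann. of Math. 153 (2001), 407--470.
\item[{[9]}] G. L. Nemhauser, L. E. Trotter, \textit{Properties of vertex packing and independence system polyhedra}, Math. Programming 6 (1974), 48--61.
\item[{[10]}] D. Saxton, A. Thomason, \textit{Simple containers for simple hypergraphs}, Combin. Probab. Comput. 25 (2016), 448--459.
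\item[{[11]}] T. Tao, \textit{On product representations of squares}, arXiv:2405.11610.
\item[{[12]}] J. Verstra\"ete, \textit{Product representations of polynomials}, European J. Combin. 27 (2006), 1350--1361.
\end{itemize}

\end{document}
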